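\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\coh}{\operatorname{Coh}_\T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tors}{\operatorname{tors}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Bridgeland Moduli Spaces by Tilting]{Projectivity of Rank One Bridgeland Moduli Spaces by Tilting and Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

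\begin{abstract}
We give a short proof of the theorem of Maciocia and Meachan that the Bridgeland moduli spaces with Chern character $(1,2\ell,4-n)$ on a principally polarized abelian surface of Picard rank one are smooth projective varieties. A formal lemma on tilts and Euclid's algorithm identify each of them with a moduli space of slope stable sheaves. No general theory of stability conditions is used.
\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $\T$ is a complex abelian surface whose N\'eron--Severi group is generated by a principal polarization $\ell$, and $L$ is a line bundle of class $\ell$. Fix $n\geq1$ and put $v=(1,2\ell,4-n)$, the Chern character of $L^2\otimes\I_X$ for a 0-scheme $X$ of length $n$. Each real number $t>0$ defines a notion of stability on an abelian subcategory $\A_0$ of the bounded derived category $D(\T)$. This gives a moduli functor on schemes of finite type over $\mathbb C$,
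\[
\M_t:\Sigma\mapsto\{e\in D(\T\times\Sigma): e_\sigma\text{ is $t$-stable of class $v$ for all closed }\sigma\in\Sigma\}/\sim,
\]
where $e_\sigma$ is the derived restriction and $\sim$ identifies families which differ by a line bundle from $\Sigma$.

Maciocia and Meachan \cite[Theorem 3.1]{MM} proved that $\M_t$ is represented by a smooth projective variety. Their theorem is worded for every $t>0$, but it concerns the chambers which remain when finitely many values of $t$, the walls, are removed. We prove it for every $n$ and every chamber. We also check that on each wall the moduli space is smooth and quasi-projective but not complete, so that the walls do have to be excluded.

The proof in \cite{MM} classifies the stable objects, finds the walls in a two-parameter family of stability conditions and builds the spaces one by one with the Mukai flops of Arcara and Bertram \cite{AB}. Projectivity then comes from a Fourier-Mukai transform with semi-homogeneous kernel and the large volume limit. The work closest to ours is that of Minamide, Yanagida and Yoshioka \cite{MYY} (see also \cite{YY}, and \cite{BM} for K3 surfaces). They avoid the flops and identify the moduli space for a general stability condition on any abelian surface with a Gieseker moduli space. For this they use Harder--Narasimhan filtrations for Bridgeland stability, the wall and chamber structure, and twisted transforms defined by moduli spaces of semi-homogeneous sheaves. Much more general projectivity theorems have recently been obtained by Mizuno and Yoshida \cite{MY} and by Nuer, Tajakka and Tirabassi \cite{NTT}, starting from the existence of proper good moduli spaces and the positivity of the Bayer--Macr\`\i{} divisor.

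Our argument is confined to the setting of \cite{MM}, and needs none of these tools. It does not even use the fact that $t$-stability is a Bridgeland stability condition. We express stability by a single linear form in the Chern character, as King \cite{King} does for modules. Such a notion is unchanged by a tilt, provided the form is negative on the objects being shifted. Our forms are indexed by two real numbers $\alpha\leq0<\beta$. Bogomolov's inequality gives the required sign and shows that twisting by $L$ replaces $(\alpha,\beta)$ by $(\alpha+1,\beta+1)$ when $\alpha\leq-1$. Mukai's original transform replaces it by $(-1/\beta,-1/\alpha)$. Within a chamber we may take $\alpha$ rational, and Euclid's algorithm then leads to $\alpha=0$. One more transform and one more tilt turn this case into slope stability of sheaves. Existence, smoothness and projectivity of the moduli space all follow together.

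The plan of moving to a rational boundary point and transforming is that of \cite{MM} and \cite{MYY}; the former credit the sliding along a wall to Bertram and his collaborators (see \cite{ABCH}). Lemmas comparing King stability across a tilt are known from representation theory: see \cite{SY} and, for a general version, Lo \cite[\S3]{Lo}. Our linear forms are, up to scale, the reduced central charges of Li \cite{Li}. The invariance of $\A_0$ under the transform goes back to Huybrechts \cite{Huy}, and the use of Euclid's algorithm is modelled on Atiyah \cite{At} and on Mukai's action of $SL_2(\mathbb Z)$ \cite{Muk81}. What we add is the observation that, so combined, these elementary devices prove the whole theorem. Apart from the classical facts (A)--(E) below, we prove everything we use.

\section*{Notation}
\begin{tabbing}
$e$, $g$, $k$, $q$\qquad\qquad\= objects of $D(\T)$\\
$E^i$, $G^i$, $K^i$\> cohomology sheaves of $e$, $g$, $k$\\
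$(r,c\ell,\chi)$\> Chern character, or class, of an object\\
$\mu=c/r$\> slope; $\mu$-semistable sheaves are non-zero and torsion-free\\
$\cP_x$\> degree zero line bundle given by $x\in\hat\T$; we identify $\hat\T$ with $\T$ by $\ell$\\
$\Phi$\> transform with Poincar\'e kernel, followed by the shift $[1]$\\
heart\> heart of a bounded t-structure on $D(\T)$
\end{tabbing}

\section{Stability and Tilting}
We take the following results as known.
\begin{enumerate}
\item[(A)] (\cite{HRS}, \cite[Lemma 1.1.2]{Pol}) Let $(\cT,\cF)$ be a torsion pair in a heart $\cH$. The objects whose $\cH$-cohomology lies in $\cF$ in degree $-1$, lies in $\cT$ in degree $0$ and vanishes elsewhere form a heart $\cH'$, the \emph{tilt}. It has the torsion pair $(\cF[1],\cT)$, whose tilt is $\cH[1]$. Any heart $\cH'$ with $\cH$-cohomology only in degrees $-1$ and $0$ is a tilt, with $\cT=\cH\cap\cH'$ and $\cF=\cH\cap\cH'[-1]$.
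\item[(B)] (Bogomolov, \cite[Theorem 3.4.1]{HL}) A $\mu$-semistable sheaf has $r\chi\leq c^2$.
\item[(C)] (\cite{Muk81}, \cite[\S1]{Muk87}) $\Phi$ is an autoequivalence of $D(\T)$, acting on classes by $(r,c\ell,\chi)\mapsto(-\chi,c\ell,-r)$. It extends to an autoequivalence of $D(\T\times\Sigma)$ which commutes with restriction to fibres and with twists by line bundles from $\Sigma$.
\item[(D)] (\cite[Lemma 4.3]{Br99}) An object of $D(\T\times\Sigma)$ is a $\Sigma$-flat sheaf if and only if all its derived restrictions to closed fibres are sheaves.
\item[(E)] Let $w=(r,c\ell,\chi)$ with $\gcd(r,2c,\chi)=1$. Suppose that $\mu$-semistable sheaves of class $w$ exist and are all $\mu$-stable. Then they have a fine projective moduli space $N(w)$ \cite[Theorem 4.3.4, Corollary 4.6.7]{HL}, which is smooth of dimension $2(c^2-r\chi)+2$ \cite{Muk84} and connected \cite[Theorem 4.1]{KLS}.
\end{enumerate}

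For an integer $s$, let $T_s$ consist of the sheaves whose non-zero torsion-free quotients all have $\mu>s$. Let $F_s$ consist of the torsion-free sheaves whose non-zero subsheaves all have $\mu\leq s$. This is a torsion pair in $\coh$, and its tilt is denoted by $\A_s$ (see \cite{Br08}). Clearly $L\otimes\A_{-1}=\A_0$.

\begin{lemma}\label{l:zero}
Every $e\in\A_0$ has $c(e)\geq0$. If $c(e)=0$ and $e\neq0$, then $r(e)\leq0\leq\chi(e)$ and one of these inequalities is strict.
\end{lemma}
\begin{proof}
We have $c(E^0)\geq0\geq c(E^{-1})$. If both vanish then $E^0$ has finite length, and $E^{-1}$ is zero or $\mu$-semistable of slope $0$. By (B), $\chi(E^{-1})\leq0$.
\end{proof}

The \emph{$t$-slope} on $\A_0$ is $\mu_t=(\chi-t^2r)/(2tc)$, with value $\infty$ when $c=0$. An object is \emph{$t$-stable} if its non-zero proper subobjects have smaller $t$-slope, and \emph{$t$-semistable} if none has larger $t$-slope.

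Now let $\cH$ be any heart and $\lambda$ a real linear form in $r$, $c$, $\chi$. Write $\cS(\cH,\lambda)$ for the collection of $e\in\cH$ such that $\lambda(e)=0$ and $\lambda(k)\leq0$ for all subobjects $k$ of $e$. Call a non-zero $e\in\cS(\cH,\lambda)$ \emph{stable} if $\lambda(k)<0$ whenever $k\neq0,e$. This holds exactly when $e$ is not an extension of two non-zero objects of $\cS(\cH,\lambda)$. So an autoequivalence carrying one such collection onto another also matches their stable objects.

To put $t$-stability in this form, let
\[\lambda_t=\chi-t^2r-\tfrac12(4-n-t^2)c.\]
If $c(k)>0$ then $\lambda_t(k)=2tc(k)(\mu_t(k)-\mu_t(v))$, while Lemma \ref{l:zero} gives
\begin{equation}\label{e:pos}
\lambda_t(k)\geq\min(1,t^2)>0\qquad\text{if }0\neq k\in\A_0\text{ and }c(k)=0.
\end{equation}
Hence an object of class $v$ is $t$-semistable if and only if it lies in $\cS(\A_0,\lambda_t)$, and $t$-stable if and only if it is stable there.

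\begin{lemma}\label{l:tilt}
Let $\cH'$ be the tilt of $\cH$ at $(\cT,\cF)$ and suppose $\lambda\leq0$ on $\cF$.
\begin{enumerate}
\item An object $e\in\cT$ lies in $\cS(\cH,\lambda)$ if and only if it lies in $\cS(\cH',\lambda)$.
\item If $\lambda<0$ on the non-zero objects of $\cF$, then $\cS(\cH,\lambda)=\cS(\cH',\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $e\in\cS(\cH,\lambda)$ and let $0\to k\to e\to q\to0$ be exact in $\cH'$. The long exact sequence of $\cH$-cohomology shows that $k\in\cH$ and that the kernel of $k\to e$ in $\cH$ is $H^{-1}_{\cH}(q)\in\cF$. So $\lambda\leq0$ on both the kernel and the image, and $\lambda(k)\leq0$.

Conversely, suppose $e\in\cS(\cH',\lambda)$. Let $k\subset e$ in $\cH$ and let $k'\subset k$ be its $\cT$-part. Since $k'$ and $e/k'$ lie in $\cT$, the object $k'$ is also a subobject of $e$ in $\cH'$. So $\lambda(k)=\lambda(k')+\lambda(k/k')\leq0$.

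(2) An object of $\cS(\cH,\lambda)$ has no non-zero quotient in $\cF$, and an object of $\cS(\cH',\lambda)$ has no non-zero subobject in $\cF[1]$. Both therefore lie in $\cT$, and (1) applies.
\end{proof}

\begin{lemma}[cf.\ \cite{Huy}]\label{l:fourier}
$\Phi(\A_0)=\A_0$.
\end{lemma}
\begin{proof}
The unshifted transform $\Phi(E)[-1]$ of a sheaf $E$ is locally a complex of vector bundles $V^0\to V^1\to V^2$ whose fibre at $x$ computes $H^*(E\otimes\cP_x)$. If $E\in T_0$ then $H^2(E\otimes\cP_x)=\Hom(E,\cP_x^{-1})^*=0$ for all $x$, so $V^1\to V^2$ is surjective. If $E\in F_0$, filter it with $\mu$-stable factors of slope at most $0$. A non-zero map from $\cP_x^{-1}$ to such a factor is an isomorphism. So $H^0(E\otimes\cP_x)=0$ for all but finitely many $x$, and $V^0\to V^1$ is injective. Thus $\Phi(T_0)$ and $\Phi(F_0[1])$ have cohomology only in degrees $-1$ and $0$. By (A), $\Phi(\A_0)$ is the tilt of $\coh$ at some torsion pair $(T',F')$.

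By the formula in (C), the inequalities of Lemma \ref{l:zero} hold on $\Phi(\A_0)$ too. So a sheaf of positive rank in $T'$ has $c>0$. As $T'$ is closed under quotients, $T'\subset T_0$. Likewise a sheaf in $F'$ has $c\leq0$, with $\chi\leq0$ if $c=0$, and so cannot be a non-zero torsion sheaf. As $F'$ is closed under subsheaves, $F'\subset F_0$. These two inclusions force the torsion pairs to be equal.
\end{proof}

Since $\mu_{1/t}(\Phi(e))=\mu_t(e)$, we see that $e$ is $t$-stable if and only if $\Phi(e)$ is $1/t$-stable. We shall use this when $n=5$, where $\Phi$ fixes $v$.

\section{Locating the Walls}
Call $t>0$ a \emph{wall} if $t^2=n-2-2m$ for an integer $m\geq0$, or if $n=5$ and $t^2=1/3$. These are the values found in \cite{MM}. The \emph{chambers} are the connected components of their complement in $(0,\infty)$.

Because $c(v)=2$, only subobjects with $c=1$ will matter. For these,
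\begin{equation}\label{e:one}
2\lambda_t=n-4+2\chi-(2r-1)t^2.
\end{equation}
Say that $k\in\A_0$ is \emph{basic} if $c(k)=1$ and $k$ has no non-zero subobject with $c=0$.

\begin{lemma}\label{l:basic}
A basic object $k$ has $r(k)\chi(k)\leq1$.
\end{lemma}
\begin{proof}
Suppose $K^{-1}\neq0$. Its maximal destabilizing subsheaf $G$ gives a subobject $G[1]$ of $k$, so $\mu(G)<0$. Every Harder--Narasimhan factor of $K^{-1}$ then contributes at least $1$ to $c(k)$. Hence $K^{-1}$ is $\mu$-semistable with $c=-1$, and $K^0$ has finite length. So $r(k)\chi(k)\leq r(K^{-1})\chi(K^{-1})\leq1$ by (B).

Otherwise $k$ is a sheaf in $T_0$, which we may assume has positive rank. Every Harder--Narasimhan factor of $k/\tors(k)$ contributes at least $1$ to $c(k)$. So there is only one factor, and the subobject $\tors(k)$ has $c=0$ and vanishes. Now apply (B).
\end{proof}

\begin{prop}\label{p:walls}
Suppose $e$ has class $v$ and is $t_1$-semistable but not $t_2$-stable. Then there are a wall $t$ in the closed interval between $t_1$ and $t_2$ and a basic subobject $k\subset e$ with $\lambda_t(k)=0\leq\lambda_{t_2}(k)$. Unless $n=5$ and $t^2=1/3$, the rank of $k$ is $0$ or $1$.
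\end{prop}
\begin{proof}
Choose a subobject $k\neq0,e$ with $\lambda_{t_2}(k)\geq0$ and put $q=e/k$. By \eqref{e:pos}, no non-zero subobject of $e$ has $c=0$, and $c(q)\neq0$. So $k$ is basic and $c(q)=1$. If $q$ has a non-zero subobject with $c=0$, replace $k$ by its preimage in $e$. This increases $\lambda_{t_2}(k)$, and it increases $\lambda_{t_1}(k)$ by at least $\min(1,t_1^2)$. Since $\lambda_{t_1}(k)$ is never positive, $q$ becomes basic after finitely many steps. By continuity, $\lambda_t(k)=\lambda_t(q)=0$ for some $t$ between $t_1$ and $t_2$.

One of $k$ and $q$ has class $(r,\ell,\chi)$ with $r\geq1$, and the other has class $(1-r,\ell,4-n-\chi)$. By \eqref{e:one} and Lemma \ref{l:basic},
\[(2r-1)t^2=n-4+2\chi,\qquad r\chi\leq1,\qquad(r-1)(n-4+\chi)\leq1.\]
If $r=1$ then $t^2=n-2-2m$ with $m=1-\chi\geq0$. If $r\geq2$ then $\chi\leq0$ and
\[1\leq n-4+2\chi\leq n-4+\chi\leq\frac1{r-1}.\]
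This forces $r=2$, $\chi=0$, $n=5$ and $t^2=1/3$.
\end{proof}

Taking $t_1$ and $t_2$ in the same chamber, possibly equal, gives the following.

\begin{cor}\label{c:chamber}
For $t$ in a chamber, every $t$-semistable object of class $v$ is $t$-stable, and $\M_t$ depends only on the chamber.
\end{cor}

We also need to know that stable objects exist (compare \cite[Proposition 2.3]{MM}).

\begin{prop}\label{p:ideal}
Let $X$ consist of $n$ distinct points and let $j$ be the largest number of them on a curve of class $\ell$. If $n=5$, assume $t^2>1/3$. Then $E=L^2\otimes\I_X$ is $t$-stable if and only if $t^2>2j-n-2$.
\end{prop}
\begin{proof}
A non-zero proper subobject $K$ of $E$ is a sheaf in $T_0$, and the kernel of the sheaf map $K\to E$ lies in $F_0$. So $K$ is torsion-free and $c(K)\geq1$. If $c(K)=2$ then $\lambda_t(K)<0$ for all $t$, by \eqref{e:pos} applied to the quotient. If $c(K)=1$ then $K$ is basic, so $\chi(K)\leq1$ and $2\lambda_t(K)\leq n-2-t^2$. Hence $E$ is $t_1$-stable for large $t_1$.

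By Proposition \ref{p:walls}, it therefore suffices to test $t$-stability on subobjects with $r=c=1$. These are the subsheaves $L^2(-D)\otimes\I_{X'}$, where $D$ is a curve of class $\ell$ and $X'$ is a 0-scheme containing $X\setminus D$. They have $2\lambda_t=n-2-2|X'|-t^2$, and the least value of $|X'|$ is $n-j$.
\end{proof}

\begin{cor}\label{c:exist}
For every $t>0$ there is a $t$-stable object of class $v$.
\end{cor}
\begin{proof}
The curves of class $\ell$ are the translates of a single curve, so a general $X$ has $j\leq\min(2,n)$. Then $2j-n-2\leq0$ and the proposition applies. If $n=5$ and $t^2\leq1/3$, apply $\Phi$ to a $1/t$-stable object instead.
\end{proof}

\section{Projectivity in the Chambers}
\begin{thm}\label{t:main}
For all $n\geq1$ and $t>0$, the functor $\M_t$ is represented by a smooth irreducible quasi-projective variety $M_t$ of dimension $2n+2$. It is projective if and only if $t$ is not a wall. In that case an autoequivalence of $D(\T)$ identifies it with a moduli space $N(w)$ of $\mu$-stable sheaves.
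\end{thm}

We treat the chambers here and the walls in the next section. For real numbers $\alpha\leq0<\beta$, put
\[\lambda_{\alpha,\beta}=\chi-(\alpha+\beta)c+\alpha\beta r,\qquad\cS(\alpha,\beta)=\cS(\A_0,\lambda_{\alpha,\beta}).\]

\begin{lemma}\label{l:moves}
\rule{0pt}{0pt}
\begin{enumerate}
\item If $\alpha\leq-1$ then $L\otimes\cS(\alpha,\beta)=\cS(\alpha+1,\beta+1)$.
\item If $\alpha<0$ then $\Phi(\cS(\alpha,\beta))=\cS(-1/\beta,-1/\alpha)$.
\item $\Phi(\cS(0,\beta))=\cS(\A_0,-r-\beta c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_0\subset\A_{-1}$, and each object of $F_0[1]$ is built from objects of $T_{-1}[1]\subset\A_{-1}[1]$ and $F_{-1}[1]\subset\A_{-1}$. So by (A), $\A_0$ is a tilt of $\A_{-1}$ with $\cF=\A_{-1}\cap\A_0[-1]=T_{-1}\cap F_0$. A Harder--Narasimhan factor $G$ of a sheaf in $\cF$ has slope $\mu\in(-1,0]$, and (B) gives
\[\lambda_{\alpha,\beta}(G)\leq r(G)(\mu-\alpha)(\mu-\beta)<0.\]
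Hence $\cS(\alpha,\beta)=\cS(\A_{-1},\lambda_{\alpha,\beta})$ by Lemma \ref{l:tilt}(2). Twisting by $L$ takes $\A_{-1}$ to $\A_0$ and $(r,c,\chi)$ to $(r,c+r,\chi+2c+r)$, so that $\lambda_{\alpha+1,\beta+1}(L\otimes e)=\lambda_{\alpha,\beta}(e)$. This proves (1).

Parts (2) and (3) follow from Lemma \ref{l:fourier} and the identities
\[\lambda_{-1/\beta,-1/\alpha}(\Phi(e))=\frac{\lambda_{\alpha,\beta}(e)}{|\alpha\beta|},\qquad(-r-\beta c)(\Phi(e))=\lambda_{0,\beta}(e).\qedhere\]
\end{proof}

\begin{prop}\label{p:euclid}
If $\alpha$ is rational, then some composite of the functors $\Phi$ and $L^{\pm1}\otimes{-}$ carries $\cS(\alpha,\beta)$ onto $\cS(\A_0,-r-\gamma c)$ for some $\gamma>0$.
\end{prop}
\begin{proof}
Write $\alpha=-a/b$ with integers $a\geq0$ and $b\geq1$, and use induction on $a+b$. The case $a=0$ is Lemma \ref{l:moves}(3). If $a\geq b$, twisting by $L$ replaces $(a,b)$ by $(a-b,b)$. If $0<a<b$, the equivalences
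\[\cS\bigl(-\tfrac ab,\beta\bigr)\xrightarrow{\ \Phi\ }\cS\bigl(-\tfrac1\beta,\tfrac ba\bigr)\xrightarrow{L^{-1}}\cS\bigl(-\tfrac1\beta-1,\tfrac{b-a}a\bigr)\xrightarrow{\ \Phi\ }\cS\bigl(-\tfrac a{b-a},\tfrac\beta{1+\beta}\bigr)\]
replace $(a,b)$ by $(a,b-a)$. The middle arrow is Lemma \ref{l:moves}(1) read backwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} when $t$ is not a wall]
We have $\lambda_t=\lambda_{\alpha,\beta}$, where $\alpha<0<\beta$ are the roots of $x^2-\frac12(4-n-t^2)x-t^2$. The root $\alpha$ is continuous in $t$, and it determines $t$ by
\begin{equation}\label{e:alpha}
t^2=\frac{\alpha(2\alpha+n-4)}{2-\alpha}.
\end{equation}
So by Corollary \ref{c:chamber} we may move $t$ in its chamber until $\alpha$ is rational. Let $\Theta$ be the functor of Proposition \ref{p:euclid}, which carries $\cS(\A_0,\lambda_t)$ onto $\cS(\A_0,\theta)$ with $\theta=-r-\gamma c$. Put $\Psi=\Theta[-1]$ and $w=\Psi(v)$. Twists, shifts and $\Phi$ preserve $c^2-r\chi$ and $\gcd(r,2c,\chi)$, so on $w$ these equal $n$ and $1$.

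Clearly $\theta\leq0$ on $T_0$. Apply Lemma \ref{l:tilt}(1) to the torsion pair $(F_0[1],T_0)$ in $\A_0$, whose tilt is $\coh[1]$. It says that, for a non-zero $F\in F_0$,
\begin{equation}\label{e:slope}
F[1]\in\cS(\A_0,\theta)\iff F\text{ is $\mu$-semistable of slope }-1/\gamma.
\end{equation}

Let $e$ be $t$-stable of class $v$, so that $g=\Theta(e)$ is stable in $\cS(\A_0,\theta)$. Its quotient $G^0\in T_0$ has $\theta\leq0$, and so is either $0$ or $g$. In the second case $\theta(g)=0$ would give $r(g)=c(g)=0$, contradicting $c^2-r\chi=n$. So $\Psi(e)\in F_0$, and it is $\mu$-semistable of slope $-1/\gamma$ by \eqref{e:slope}. Such an $e$ exists by Corollary \ref{c:exist}.

Conversely, let $F$ be any $\mu$-semistable sheaf of class $w$. It also has slope $-1/\gamma$, so $F[1]\in\cS(\A_0,\theta)$. Then $\Psi^{-1}(F)$ is $t$-semistable of class $v$, and hence $t$-stable by Corollary \ref{c:chamber}. So $F[1]$ is stable in $\cS(\A_0,\theta)$. By \eqref{e:slope}, $F$ is not an extension of two $\mu$-semistable sheaves of slope $-1/\gamma$. That is, $F$ is $\mu$-stable.

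Thus $w$ satisfies the hypotheses of (E), and $e$ is $t$-stable of class $v$ if and only if $\Psi(e)$ is a $\mu$-stable sheaf of class $w$. By (C) and (D), applying $\Psi$ over a base $\Sigma$ identifies $\M_t$ with the moduli functor of these sheaves. So $\M_t$ is represented by $N(w)$, a smooth irreducible projective variety of dimension $2n+2$.
\end{proof}

\section{The Moduli Spaces on the Walls}
Let $t$ be a wall and choose $t_-<t<t_+$ in the two adjacent chambers. An object of class $v$ is $t$-stable if and only if it is both $t_-$-stable and $t_+$-stable. One direction holds because $\lambda_t$ is a convex combination of $\lambda_{t_-}$ and $\lambda_{t_+}$. For the other, apply Proposition \ref{p:walls} with $t_1=t$ and $t_2=t_\pm$. The wall it produces could only be $t$, and $\lambda_t(k)=0$ contradicts $t$-stability.

Let $\Psi_-$ be the equivalence constructed above for the chamber of $t_-$. Then $\M_t$ is the subfunctor of $\M_{t_+}$ on which $\Psi_-(e)$ is a $\mu$-stable sheaf. Being a sheaf and being $\mu$-stable are open conditions in families. So $\M_t$ is represented by an open subset $M_t\subset M_{t_+}$, which is non-empty by Corollary \ref{c:exist}. Since $M_{t_+}$ is irreducible, $M_t$ can be complete only if it equals $M_{t_+}$.

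Suppose $t^2=n-2-2m$. Let $X$ consist of $n-m$ points on a curve $D$ of class $\ell$ and $m$ points off it. Any other curve of class $\ell$ meets $D$ in at most $\ell^2=2$ points, and so contains at most $m+2<n-m$ points of $X$. By Proposition \ref{p:ideal} with $j=n-m$, the sheaf $L^2\otimes\I_X$ is $t_+$-stable but not $t$-stable. Hence $M_t$ is not complete. For the remaining wall, with $n=5$, the transform $\Phi$ gives $M_{1/\sqrt3}\cong M_{\sqrt3}$. Theorem \ref{t:main} is now proved in full.\qed

\section{Examples}
Usually one transform suffices. Take $\alpha=2-d$ for an integer $d>\max(2,n/2)$, so that $t^2=2d-n-4+2n/d$ by \eqref{e:alpha}. If this is not a wall, then $e\mapsto\Phi(L^{d-2}\otimes e)[-1]$ gives
\[M_t\cong N(d^2-n,-d\ell,1).\]
For $d>n$ we have $t^2>n-2$, and for $d<n$ we have $2d-n-2<t^2<2d-n$. So these values of $t$ meet every chamber, except those below $t=1$ when $n=3$ or $5$.

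\subsection{$\mathbf{n=3}$}
The only wall is $t=1$, and $d=4$ gives $M_{>1}\cong N(13,-4\ell,1)$. Below the wall take $\alpha=-1/2$, so that $t^2=2/5$. The algorithm acts on $(r,c,\chi)$ by
\[(1,2,1)\xrightarrow{\Phi}(-1,2,-1)\xrightarrow{L^{-1}}(-1,3,-6)\xrightarrow{\Phi}(6,3,1)\xrightarrow{L}(6,9,13)\xrightarrow{\Phi[-1]}(13,-9,6).\]
A further twist by $L$ gives $M_{<1}\cong N(13,4\ell,1)$. The sheaves in $N(13,\pm4\ell,1)$ are locally free, since otherwise their double duals would violate (B). Dualizing therefore gives $M_{<1}\cong M_{>1}$, which recovers \cite[Theorem 5.1]{MM}.

\subsection{$\mathbf{n=5}$}
The walls are $1/\sqrt3$, $1$ and $\sqrt3$. Taking $d=6$ and $d=4$, and using the symmetry $t\mapsto1/t$, we find $N(31,-6\ell,1)$ in the two outer chambers and $N(11,-4\ell,1)$ in the two inner ones.

\end{document}
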